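\documentclass[11pt]{article}

\usepackage{latexsym,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\bo}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\Mbir}{\overline{\cM}_{bir}(X,\beta)}
\newcommand{\Mall}{\overline{\cM}_{0,0}(X,\beta)}

\begin{document}

\title{The irreducibility of the spaces of rational curves\\
on all del Pezzo surfaces in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be any del Pezzo surface over any algebraically closed field. We prove
that the space of rational curves on $X$ in a class $\beta$ is irreducible or
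empty whenever $-K_X\cdot\beta\geq3$. We also determine the classes of smaller
degree for which irreducibility can fail; one of them occurs only in
characteristic two.
\end{abstract}

\subsection*{Introduction}

Let $X$ be a del Pezzo surface of degree $d$ over an algebraically closed field
of characteristic $p\geq0$, and let $\beta\in{\rm Pic}(X)$. Denote by $\Mbir$ the
closure in $\Mall$ of the set of maps $\bP^1\to X$ that are birational onto their
image. Its components correspond to those of the Severi variety of integral
rational curves in $|\beta|$. We do not require the curves to be nodal or free.

For $p=0$, Testa \cite{Te} proved that $\Mbir$ is irreducible or empty if
$d\geq2$, and also if $d=1$, $X$ is general and $\beta\neq-K_X$. Beheshti,
Lehmann, Riedl and Tanimoto \cite{BLRT} removed the generality assumption for
$-K_X\cdot\beta\geq3$. For such classes they also treated positive characteristic
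when $d\geq4$, when $d\in\{2,3\}$ and $p\geq3$ (with one surface excluded), and
when $d=1$ and $p\geq11$.

Our main result, Theorem \ref{main}, removes all the restrictions on $X$ and $p$:
{\it the space $\Mbir$ is irreducible or empty whenever $-K_X\cdot\beta\geq3$.}
The bound is sharp. The only classes for which $\Mbir$ can be reducible are $-K_X$
and $-2K_X$ for $d=1$ and, for $p=2$, the anticanonical class of a del Pezzo double
plane branched over two distinct lines, or its pull-back.

The method of \cite{BLRT} is to prove that the mapping space is smooth along a
general curve and to specialize from characteristic zero. In small characteristic
there are covering families of cuspidal curves, and the mapping space may be
singular along a divisor. We argue directly, and we use neither \cite{BLRT} nor the
main theorem of \cite{Te}.

The idea is the following. Keeping a node is one condition, whether or not the
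mapping space is smooth. Hence a component containing a reduced map contains a
boundary divisor for each node of that map. We use this to force every component to
contain one prescribed boundary divisor, and smoothness is needed only at the last
step. The technique of sliding components, and the calculus of the conormal sheaf,
come from \cite{Te}.

These tools are set up in Section \ref{tools}, and Section \ref{small} studies some
classes of degree two and three. Section \ref{large} treats all the classes of
degree at least four. Two kinds of classes of degree three remain. They depend on the
equation of the surface and are the subject of Section \ref{last}.

\tableofcontents

\section{Stable Maps with Reduced Image}\label{tools}

\subsection{Conventions}

Until Section \ref{end}, the surface $X$ has degree one. We write $K=K_X$,
$\deg D=-K\cdot D$ and $\cM(\beta)=\Mbir$. For the following facts see \cite{Ma}.

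The curves of degree one are the 240 $(-1)$-curves, called {\it lines}, and the
members of $|-K|$, called {\it fibres}. The lines are the classes $-K+r$, where $r$
is a root of $K^\perp\simeq E_8$. The Bertini involution exchanges $L$ and
$L^*:=-2K-L$. Two lines are {\it neighbours} if their product is 2; the 56
neighbours of $L$ are the lines disjoint from $L^*$. We use without comment counts
that can be read off the list of the lines. If $n$ neighbours of $L$ meet pairwise,
the Cauchy--Schwarz inequality for the sum of their roots and the root of $L$ gives
$n^2\leq4n$. Hence
\begin{equation}\label{four}
\text{at most four neighbours of a given line pass through a point.}
\end{equation}

A {\it conic} is a class of degree 2 and square 0. It defines a pencil with seven
reducible members. A {\it plane class} is the pull-back of a line by a birational
morphism to $\bP^2$. Conics and plane classes are called {\it basic}. Two non-zero
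nef classes have positive product unless they are multiples of the same conic.

We write $(a;b_1,b_2,\ldots)$ for $a\ell-\sum b_ie_i$, with exponents for
repetitions. Up to the Weyl group, every nef class is a sum of the classes
\begin{equation}\label{gens}
\ell,\quad\ell-e_1,\quad2\ell-e_1-e_2,\quad H_j=(3;1^{9-j})\quad(1\leq j\leq6).
\end{equation}
In particular the nef classes of degree two are the conics $Q$, the classes $-K+E$
with $E$ a line, and $-2K$. Those of degree three are $\ell$, $H_3$, $-K+Q$,
$-2K+E$ and $-3K$, with squares $1,3,5,7,9$.

\subsection{Smooth Points}

The stack $\Mall$ is proper in every characteristic \cite{AO}. It has dimension at
least $\deg\beta-1$ at each point, and is a local complete intersection where
equality holds. It is smooth at $f:C\to X$ if
${\rm H}^0(\cC_f\otimes\omega_C)=0$, where $\cC_f$ is the kernel of
$f^*\Omega_X\to\Omega_C$ (\cite{Te}, Section 1.2 of the arXiv version; the argument
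does not involve the characteristic). For a birational map from $\bP^1$, let $r$ be
the degree of the divisor of zeros of $df$.

\begin{lem}\label{smooth}
The map $f$ is a smooth point of $\Mall$ in the following cases.
\begin{enumerate}
\item ${\rm H}^1(f^*\cT_X)=0$.
\item Each component $C_i$ is mapped birationally, and the components can be ordered
so that $r_i+u_i-\deg f(C_i)<v_i$ for all $i$. Here $u_i$ counts the nodes on $C_i$
where $f$ is not an immersion, and $v_i$ counts the nodes joining $C_i$ to earlier
components.
\item $f$ consists of three distinct nodal fibres, joined by a component contracted
to the base point of $|-K|$.
\end{enumerate}
If $f$ is an immersion of degree two, then the universal curve is \'etale over $X$
along $C$.
\end{lem}
\pf Case 1 is standard. At a node $xy=0$ where $f$ is an immersion, $\cC_f$ is
generated by $x\,dy+y\,dx$. Thus in case 2 a section of $\cC_f\otimes\omega_C$
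restricts on $C_i$ to a section of a line bundle of degree $r_i+u_i-\deg f(C_i)$.
If it vanishes on the earlier components, it has $v_i$ zeros.

In case 3, a section restricts on the contracted component to a linear form with
values in the cotangent space of $X$. Its value on the tangent vector of a fibre
vanishes twice at the corresponding node, because the annihilator of $dx$ on $xy=0$
is $(y^2)$. So the form is zero. On each fibre the section lies in a line bundle of
degree zero and vanishes at the node.

In the last statement the normal bundle is trivial, so the tangent vector to the
mapping space is a nowhere vanishing normal field. \bo

\subsection{One-Parameter Families}

Take a complete curve in $\cM(\beta)$ whose general map is birational with
irreducible domain. After a finite base change and a minimal resolution, the
universal curve becomes a smooth surface $S$, fibred in reduced rational trees, with
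a morphism $F:S\to X$ of degree $N>0$. We call $S$ a {\it family}. Fix a section
$\sigma$. For a node $b$ of a fibre of $S$, let $T_b$ be the side of $b$ not meeting
$\sigma$, and let $\theta_b=F_*T_b$. The next formula is an instance of the method
of \cite{CH}.

\begin{lem}\label{formula}
For all $D,D'\in{\rm Pic}(X)$,
\begin{multline*}
N\,D\cdot D'-(D\cdot\beta)(D'\cdot F_*\sigma)-(D'\cdot\beta)(D\cdot F_*\sigma)
+(D\cdot\beta)(D'\cdot\beta)\,\sigma^2\\
=-\sum_b(D\cdot\theta_b)(D'\cdot\theta_b).
\end{multline*}
\end{lem}
\pf The $T_b$ are orthogonal, have square $-1$, and span the vertical classes
modulo the fibre. So, modulo the fibre,
$F^*D-(D\cdot\beta)\sigma\equiv-\sum(D\cdot\theta_b)T_b$. \bo

The next statement is also proved in \cite{BLRT}, by a different argument.

\begin{lem}\label{dim}
The space $\cM(\beta)$ has pure dimension $\deg\beta-1$.
\end{lem}
\pf If all the fibres were rational, they would give a family without nodes,
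contradicting Lemma \ref{formula}. So there is a smooth fibre $D$. No curve in the
image of $\cM(\beta)\to|\beta|$ contains $D$. Therefore restriction to $D$ is a
finite map from this image to a projective space of dimension $\deg\beta-1$. \bo

\subsection{Leaves}

A stable map is {\it reduced} if its image cycle is reduced. A node {\it cuts off}
a class $\alpha$ if one of its two sides has class $\alpha$.

\begin{defi}
A {\rm splitting} of $\beta$ is an irreducible closed subset of $\Mall$ of
dimension $\deg\beta-2$ whose general map is reduced and has two components. If a
component $M$ of $\cM(\beta)$ contains a splitting, the two classes cut off by the
node are {\rm leaves} of $M$. A class is {\rm decisive} for $\beta$ if it is a leaf
of at most one component.
\end{defi}

By Lemma \ref{dim}, a splitting dominates a product $M_1\times M_2$ of components
for its two classes. By properness, {\it for every $(g_1,g_2)\in M_1\times M_2$ it
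contains a map obtained by gluing $g_1$ to $g_2$.} Here, as always, gluing at a node
inserts a contracted component.

\begin{lem}\label{reduced}
Let $f$ be a reduced map of class $\beta$. Every component $M$ of $\Mall$ through
$f$ is a component of $\cM(\beta)$. For each node of $f$, the component $M$ contains
a splitting through $f$ along which that node persists.
\end{lem}
\pf Being reduced is an open condition. For a reduced map with $s$ non-contracted
components, the image depends on at most $\deg\beta-s$ parameters and the contracted
components on at most $\max(0,s-3)$. This proves the first statement. A given node
persists on the zero set of one function, which has dimension $\deg\beta-2$ in $M$.
By the same count, $s=2$ at its general points. \bo

\begin{lem}\label{line}
Let $\deg\beta\geq2$, and let $W\subset{\rm Pic}(X)_\bQ$ be a subspace of dimension
at most five containing $K$. Every component $M$ of $\cM(\beta)$ has a leaf which is
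a line not in $W$.
\end{lem}
\pf We first show that the leaves span a space of dimension at least eight. If
$\deg\beta\geq3$, the cycles that are non-reduced or have more than two components
have codimension at least two in the image of $M$, and we choose a family avoiding
them. If $\deg\beta=2$, we use $M$ itself. Each $\theta_b$ is then a leaf or
$\beta/2$. By Lemma \ref{formula}, a class orthogonal to $\beta$ and to all the leaves
is orthogonal to $\beta^\perp$, hence is proportional to $\beta$. This proves the
claim.

Let $\alpha\notin W$ be a leaf of minimal degree, with a splitting over
$M_1\times M_2$. If $\deg\alpha\geq2$, then $M_1$ has a leaf
$\theta\notin W+\bQ\alpha+\bQ\beta$. So $M$ contains a reduced map with three
non-contracted components, of classes $\theta$, $\alpha-\theta$, $\beta-\alpha$. One
of the first two is cut off by a node, contradicting minimality. Hence $\alpha$ is a
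line. \bo

\subsection{Sliding Basic Curves}

Let $P$ be basic. The universal curve over the set of smooth members of $|P|$ is
smooth over $X$ with irreducible fibres. Therefore {\it the maps obtained by gluing a
smooth member of $|P|$ to a map in a given component $M_1$ form an irreducible set.}
A splitting over $M_1\times\cM(P)$ must be the closure of this set.

\begin{lem}\label{slide}
Let $M$ be a component of $\cM(\beta)$.
\begin{enumerate}
\item Let $P$ be a basic leaf, and let $A\neq\beta-P$ be a line with $A\cdot P=0$ and
$(\beta-P)\cdot(P-A)>0$. Then $A$ is a leaf.
\item Suppose that $M$ contains a splitting over $\{L\}\times M_2$, where $L$ is a
line, and that a line $A\neq L$ is a leaf of $M_2$. If $Q=\beta-L-A$ is a conic and
$L\cdot Q>0$, then $A$ is a leaf of $M$.
\end{enumerate}
\end{lem}
\pf 1. If $P$ is a conic, let the gluing point tend to a point of the line $P-A$. If
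$P$ is a plane class, fix the gluing point on a general member of $|P-A|$, and
degenerate $P$ to the union of this member with $A$.

2. The component $M$ contains a map obtained by gluing $L$ to $A\cup Q$. If $A$ is not
cut off, this map is the chain $L-A-Q$. Then $Q$ is a leaf, and we may glue $Q$ to
$L\cup A$ at a general point of $L$ instead. \bo

Let $L$ be a line and let $P_1,\ldots,P_m$ be basic. A {\it tree of type
$(L;P_1,\ldots,P_m)$} is a reduced map whose components are mapped isomorphically
onto $L$ and onto smooth members of the $|P_i|$.

\begin{lem}\label{trees}
The trees of a given type are smooth points, and they all lie in the same component.
\end{lem}
\pf Smoothness follows from Lemma \ref{smooth}.1. By induction on $m$ and the
irreducibility just noted, two trees having the same $P_i$ as an end lie in the same
component.

Let $G$ be the graph on $L,P_1,\ldots,P_m$ joining the classes with positive product.
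Every spanning tree of $G$ is realized by a map. Suppose that $P_1$ is an end of one
spanning tree and $P_2$ is an end of another. If $G-\{P_1,P_2\}$ is connected, they are
both ends of a third one, and we are done.

Otherwise $L$ meets none of $P_3,\ldots,P_m$, because these classes either form a
connected graph or are all equal. So $L$ meets both $P_1$ and $P_2$, and hence
$P_1,P_2$ differ from, and meet, all the other $P_i$. Attach $P_1$ and $P_2$ to $L$,
and attach the remaining curves either all to $P_2$ or all to $P_1$. The first tree has
ends $P_1,P_3$ and the second has ends $P_2,P_3$. \bo

\section{Divisors of Small Degree}\label{small}

\subsection{Sums of Basic Classes}

\begin{lem}\label{sums}
Every nef class $\beta\neq-5K$ of degree at least four is a sum of basic classes.
\end{lem}
\pf The table lists the sums $\beta\neq-5K$ of the classes (\ref{gens}) of degree four
or five, next to a basic class $P$ such that $\beta-P$ has degree 2 and square 0.
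{\small
$$\begin{array}{|l|l|}\hline
P&\beta\\ \hline
(1;1)&(12;4^8),\ (6;2^7),\ (3;1^5),\ (2;1^2),\ (2;2)\\
(1;0,1)&(4;2,1^6)\\
(1;0^7,1)&(9;3^7,2),\ (6;2^6,1^2)\\
(2;0,1^4)&(7;3,2^7),\ (4;1^8)\\ \hline
(1;0)&(12;4^7,3),\ (9;3^7,1),\ (6;2^6,1),\ (5;3,1^7),\\
&(4;2,1^5),\ (3;1^4),\ (2;1)\\
(2;0,1^3)&(10;4,3^7),\ (7;3,2^6,1),\ (5;2^2,1^6),\ (4;1^7)\\
(2;1^2,0^5,1)&(9;3^6,2^2),\ (6;2^5,1^3)\\
(3;2,1^4)&(7;2^8)\\ \hline
\end{array}$$}
If $\deg\beta\geq6$, take a minimal subsum of degree at least four. It is in the table,
or it is one of $H_6$, $2H_3$, $H_3+\ell$, $2\ell$, which are visibly sums of basic
classes. So either we are done, or $\beta=P+\gamma$ with $P$ basic and $\gamma$ nef of
degree at least four. If $\gamma=-5K$, replace $P$ by a conic $Q\neq P$; this is
possible because $-4K-Q$ is a conic. Conclude by induction. \bo

\begin{cor}\label{exist}
If $\beta\neq0$ is nef and is not $nQ$ with $Q$ a conic and $n\geq2$, then
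$\cM(\beta)$ is not empty.
\end{cor}
\pf By Lemma \ref{reduced} it suffices to find a reduced map. For $-K$ take a singular
fibre. A nef class of degree two is a sum of two meeting lines, and one of degree three
is a sum of a line and a nef class meeting it. Finally use $-5K=-2K-3K$ and Lemma
\ref{sums}. \bo

\subsection{The Divisor $-K+E$}

Let $E$ be a line and let $X_E$ be its contraction. The system $|-K+E|$ defines
$\kappa_E:X\to X_E\to\bP^2$. The second map is a double cover $w^2+qw=g$, which is
separable since it changes the Picard number. Its branch curve is a smooth quartic if
$p\neq2$, and is the conic $q=0$ if $p=2$. In the latter case we call $q$ the {\it branch
conic of $E$}; by the Bertini involution, $E$ and $E^*$ have isomorphic branch conics.

The non-integral members of $|-K+E|$ are 28 {\it pairs} of lines disjoint from $E$, and
the curves $K_0+E$ with $K_0$ a fibre.

\begin{lem}\label{two}
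The components of $\cM(-K+E)$, and those of $\overline\cM_{bir}(X_E,-K_{X_E})$,
correspond bijectively to the irreducible components of the branch curve.
\end{lem}
\pf At a point $x$ of the ramification curve, the differential of the double cover has
rank one. So exactly one anticanonical curve $C_x\subset X_E$ is singular at $x$ (cf.\
\cite{STV}), and all singular anticanonical curves arise in this way. They are all
reduced, all but 28 are integral, and an integral one has only one singular point.
Finally, no component has a base point at the image of $E$, since the general fibre of
$X$ is smooth. \bo

\begin{lem}\label{count}
In a family of class $-K+E$, each of the 28 pairs accounts for $N/6$ nodes, and the
curves $K_0+E$ together account for $N$ nodes. If $F(\sigma)$ lies in a neighbour $L$ of
$E$, and $F_*\sigma=nL$, then
$$2n\leq N,\qquad\sigma^2=n-\tfrac53N,\qquad
\sum_b\theta_b\equiv2nL\ \bmod\ \bQ K+\bQ E.$$
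\end{lem}
\pf We apply Lemma \ref{formula}. The choice $D=D'=E$ counts the nodes of the second
kind. If a pair $A+A'$ accounts for $\nu_A$ nodes and all the pairs for $\nu$, then
$D=D'=A-A'$ gives $6N=8\nu_A+\nu$. Hence $\nu_A=N/6$.

Now take $D'=-K+E$. The choice $D=E$ shows that exactly $2n$ nodes have $\theta_b=-K$.
The choice $D=D'$ gives $2N-12n+4\sigma^2=-\frac{14}3N-8n$. The classes $D$ orthogonal to
$K$ and $E$ give the last relation. \bo

Thus every component of $\cM(-K+E)$ contains a map onto each pair. By (\ref{four}), {\it
its members have no common point.}

\begin{lem}\label{nodal}
If $p=2$ and the branch conic of $E$ is not a double line, then the general member of
each component of $\cM(-K+E)$ is nodal. At most 16 of the neighbours of a given line have
a double line as branch conic. For every $p$ there is a line $E$ such that each component
of $\cM(-K+E)$ has nodal general member.
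\end{lem}
\pf Let $p=2$. The point $x$ is a node of $C_x$ unless $q$ restricts to a square on the
image of $C_x$. If $q$ is not a square, the lines of $\bP^2$ with this property are
concurrent. This proves the first statement. If $q$ is a square, then the two lines of
each pair are tangent.

Let $A=(6;3,2^7)$. The conic $\ell-e_1$ has degree three on $A$, and each of its seven
reducible members contains a neighbour of $A$. For $p=2$, the Hurwitz formula shows that at
most two of these are tangent to $A$. Averaging over the stabilizer of $A$, at most
$\frac27\cdot56=16$ neighbours $B$ are tangent to $A$. Writing $A+B=-K+E$, the line $E$ runs
over the neighbours of $A^*$, and the second statement follows.

Let $p\neq2$. The conic $\ell-e_2$ has degree four on $A$, so it has at most six
ramification points there, while its members contain twelve neighbours of $A$. Hence one of
these, say $B$, is transverse to $A$. The deformations of $A\cup B$ are immersions. \bo

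\subsection{First Cases in Degree Three}

\begin{prop}\label{easy}
If $\beta$ is nef of degree three and $\beta^2\leq5$, then $\cM(\beta)$ is irreducible.
\end{prop}
\pf The cases $\ell$ and $H_3$ are those of the lines of a plane and of the tangent sections
of a cubic surface. Let $\beta=-K+Q$. A line $L$ which is a leaf has $L\cdot Q\leq1$, since
$(\beta-L)^2\geq0$. If $L\cdot Q=0$, then $\beta-L=-K+L'$ with $L'=Q-L$. Degenerate this
curve to a pair whose lines both meet $L$ once. One of them becomes a leaf. So every component
has a leaf among the 64 lines $B$ with $B\cdot Q=1$.

These lines are decisive by Lemma \ref{trees}, because $\beta-B$ is a conic. If two of them
are neighbours, then $A=\beta-B-B'$ is a line, and the chain $B-A-B'$ shows that they are
leaves of the same component. Now $B$ and $B'$ are neighbours when they meet different
components in exactly six of the reducible members of $|Q|$, and this relation connects all
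64 lines. \bo

For $-2K+E$ we prove for the moment only a weaker statement.

\begin{lem}\label{weak}
Let $M$ be a component of $\cM(-2K+E)$ and let $L$ be a line disjoint from $E$. Then $L$ is a
leaf of $M$. Moreover $\frac13(E-2L-4K)$ is a convex combination, with coefficients at most
$\frac16$, of lines $B$ which are leaves of $M$ and satisfy $B\cdot E=1$ and $B\cdot L=2$.
\end{lem}
\pf Let $\beta=-2K+E$. If $B\cdot E=1$, then $\beta-B$ is a conic. If $L\cdot E=0$, then
$\beta-L=-K+L'$, where $L'=-K+E-L$ is a neighbour of $L$. The pairs in $|-K+L'|$ are $E+L^*$
and 27 pairs $A+B$ with
$$A\cdot E=0,\quad A\cdot L=1,\quad B\cdot E=1,\quad B\cdot L=2.$$
By Lemma \ref{line}, some line other than $E$ is a leaf, and it meets $E$ at most once. By
Lemma \ref{slide}.1, some $L$ disjoint from $E$ is a leaf. Then in each of the 27 pairs $A$ or
$B$ is a leaf, and if $B$ is, so is $A$, again by Lemma \ref{slide}.1. The relation
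$A\cdot L=1$ connects the lines disjoint from $E$, which proves the first statement.

A splitting in $M$ with leaf $L$ gives a family of class $-K+L'$ with a section mapping to $L$.
Let $c_B\leq N/6$ be the number of nodes with $\theta_b=B$. If $c_B>0$, then $B$ is a leaf of
$M$. All the nodes of the pair $E+L^*$ have $\theta_b=E$. Denote by a bar the projection
orthogonal to $K$ and $L'$. We have $\bar A=-\bar B$, $\bar E=\bar L$ and
$\sum\bar B=-9\bar L$, so Lemma \ref{count} gives
$$\sum c_B\bar B=\bigl(n-\tfrac56N\bigr)\bar L.$$
Since $\bar B\cdot\bar L=\frac12$ and $\bar L^2=-\frac32$, we get
$\sum c_B=\frac52N-3n\geq N$. The average of the $B$ with weights $c_B$ has degree one, is
orthogonal to $L'$ and projects to $-\frac13\bar L$. So it is the stated class. \bo

\section{Divisors of Degree at Least Four}\label{large}

\subsection{Degree Four}

\begin{prop}\label{deg4}
If $\deg\beta=4$ and $\beta\neq-4K$, then $\cM(\beta)$ is irreducible or empty.
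\end{prop}
\pf The space is empty for $\beta=(2;2)$. The classes $(4;2,1^6)$, $(3;1^5)$ and $(2;1^2)$
come from a surface of degree two. Blow up a general point of that surface, with exceptional
curve $E$. Distinct components for $\beta$ give distinct components for $\beta-E$, and
Proposition \ref{easy} applies.

Five classes remain. Let the {\it type} of a line $L$ with $\beta-L$ nef be $(\beta-L)^2$. In
each case the stabilizer of $\beta$ is transitive on the lines of a given type. Call two such
lines $L,A$ {\it adjacent} if $\beta-L-A$ is a conic. By Proposition \ref{easy} and Lemmas
\ref{reduced} and \ref{slide}.2, {\it a line adjacent to a leaf of type at most five is a leaf.}

The table gives a line $L_0$, the product of two adjacent lines of the type of $L_0$, and some
lines adjacent to $L_0$. Types are in brackets.
{\small
$$\begin{array}{|l|l|c|l|}\hline
\beta&L_0&\text{product}&\text{adjacent to }L_0\\ \hline
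(4;1^8)&(1;1^2)\,[3]&1&e_3\,[5],\ \ (2;0^2,1^5)\,[1]\\
(6;2^6,1^2)&e_1\,[5]&0&(1;1,0^5,1)\,[3],\ \ (3;2,1^4,0,1^2)\,[1]\\
(7;3,2^7)&e_1\,[5]&1&(4;2^3,1^5)\,[3],\ \ (6;3,2^7)\,[1]\\
(9;3^7,2)&(1;0^6,1^2)\,[5]&2&\\
(6;2^7)&e_1\,[3]&1&\\ \hline
\end{array}$$}
In each row adjacency connects the lines of the type of $L_0$.

{\bf Step 1.} The line $L_0$ is a leaf of every component $M$.

By Lemma \ref{line}, some line $L\neq e_7,e_8$ is a leaf. The table leaves out only type 7 in
the third row and types 3 and 7 in the fourth. In the fourth row $(3;1^6,0,2)$, of type 3, is
adjacent to $\ell-e_1-e_7$, of type 7. So suppose that $\beta-L=-2K+E$, and let $M_2$ be the
corresponding component of $\cM(-2K+E)$.

In the third row $L\cdot E=1$. By Lemma \ref{weak}, $M_2$ has a leaf $B\neq L,L^*$ with
$B\cdot E=1$. It is a leaf of $M$ by Lemma \ref{slide}.2, and its type is at most five.

In the fourth row $L\cdot E=2$. Apply Lemma \ref{weak} to a line $L_1$ with $L_1\cdot E=0$ and
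$L_1\cdot L=1$. The average of $B\cdot L$ is $\frac43$. Its values are $0,1,2$, and $0$ occurs
for only one $B$, whose coefficient is at most $\frac16$. Hence the value 1 occurs. The
corresponding $B$ is a leaf of $M$ of type 5.

This settles the first three rows, since lines of type 1 are decisive by Lemma \ref{trees}. We
show that $L:=L_0$ is decisive in the other two.

{\bf Step 2.} The class $(9;3^7,2)$.

Choose a pair $A+A'=-K+e_8$ with $A\cdot L=A'\cdot L=1$. The conic $Q=\beta-L-A=L^*+A'$ has
degree 4 on $L$ and 3 on $A$. So the chains $L-Q-A$, parametrized by $L\times_{|Q|}A$, form an
irreducible curve $\Theta_A$. One of the two maps to $|Q|$ is separable, so the general chain is a
smooth point by Lemma \ref{smooth}.2. Define $\Theta_{A'}$ in the same way.

A curve of class $\beta-L$ meets $L$ in five points, counted with multiplicity, and four of them
tend to $Q$ when the curve degenerates to $A\cup Q$. The same holds for $A'$. Therefore some
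splitting contains both $\Theta_A$ and $\Theta_{A'}$, and these curves lie in the same component
$M'$.

Consider the limit in $\Theta_{A'}$ in which the conic is $L^*+A$, with $L$ glued at $L\cap A$
and $A'$ glued at $A'\cap L^*$. These points are not both the node of the conic: otherwise the node
would lie on $L\cap L^*$, hence be fixed by the Bertini involution, and $A^*$ would meet $A'$. Thus
$L+A$ is a leaf of $M'$. This leaf is decisive, since its splitting is unique and consists
generically of two free curves.

A component with leaf $L$ contains either $\Theta_A$ or a chain $L-A-Q$. In both cases it is $M'$.

{\bf Step 3.} The class $(6;2^7)$.

Here $\beta-L$ is the hyperplane class of a cubic surface $Y$, and $L$ maps to a plane section with
a singular point $y_0$. A general chain $L-A-Q$, with $A$ adjacent to $L$ and of the same type, is a
smooth point. So it suffices to show that there is only one splitting with leaf $L$.

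Otherwise the triple cover $\{(y,x)\in Y\times L\mid x\in T_yY\}$ of $Y$ has at least two dominant
components, and one of them is the graph of a rational map $\varphi:Y\dashrightarrow L$. All of them
dominate $L$, since the tangent planes of $Y$ have no common point. So for general $x\in L$ the
ramification curve of the projection from $x$ is reducible. This projection is a del Pezzo double
plane. Hence $p=2$, the branch conic is a pair of lines, and $\varphi^{-1}(x)$ is cut out by a plane
$\Pi_x\ni x$.

Two general fibres of $\varphi$ meet only at points lying on all the fibres. The tangent plane at such
a point contains $L$, so the point is $y_0$. Thus the line $\Pi_x\cap\Pi_{x'}$ meets $Y$ only at $y_0$.
It lies in $T_{y_0}Y$ and misses $x$, so that $\Pi_x=T_{y_0}Y$ for general $x$, which is absurd. \bo

\subsection{The Divisor $-4K$}

\begin{prop}\label{4K}
The space $\cM(-4K)$ is irreducible.
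\end{prop}
\pf Let $M$ be a component. Note that $-4K=(-K+E)+(-K+E^*)$.

{\bf Step 1.} Some class $-K+E$ is a leaf of $M$.

Some line $L$ is a leaf, and $-4K-L=-2K+L^*$. Let $A$ be a neighbour of $L$. By Lemma \ref{weak}, $M$
contains maps obtained by gluing $L$ to $A\cup C$, where $C$ moves in a class $-K+E$, and $E$ is a
neighbour of both $L$ and $A$. If $C$ is cut off we are done. Otherwise we get a family of class $-K+E$
with sections $\sigma=\sigma_L$ and $\sigma_A$, mapping with degrees $n_L$ and $n_A$ to $L$ and $A$.

A node $b$ separating the two sections gives the leaf $A+\theta_b$. This leaf has the required form
unless $\theta_b$ belongs to a pair and $A\cdot\theta_b$ is 1 or 3. Suppose that all the separating nodes
are of these two kinds, and let $x_1,x_3$ be their numbers. Modulo the fibre, $\sigma_L-\sigma_A$ is the
sum of the corresponding $T_b$. Intersecting with $F^*(A-L)$ gives $3(n_L+n_A)=3x_3-x_1$. The nodes of the
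second kind have $\theta_b=A^*$, so $x_3\leq N/6$ and $x_1+x_3\leq\frac23N$. But Lemma \ref{count} gives
$$x_1+x_3=-(\sigma_L-\sigma_A)^2\geq-\sigma_L^2-\sigma_A^2\geq\tfrac73N.$$

{\bf Step 2.} Let $R_1,R_2$ be components of $\cM(-K+E)$ and $\cM(-K+E^*)$, with universal curves
$\cC_1,\cC_2$. Then $\cC_1\times_X\cC_2$ is irreducible.

The $\cC_i$ are finite over $X$, so every component of the product dominates $X$. Let $F_i$ be the Galois
closure of the separable part of the function field of $\cC_i$ over that of $X$, with group $G_i$. The
image of $R_i$ in its linear system is a plane curve of degree $\nu>1$, and $G_i$ acts transitively on a
generic line section of this curve. The monodromy group of a line section is doubly transitive, and $G_i$
has index at most two in it. So a block has size $1$, $\frac{\nu+1}2$ or $\nu$, and $G_i$ is primitive. Its
non-trivial normal subgroups are transitive. Hence it suffices to prove that $F_1\neq F_2$.

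Let $D$ be the geometric generic fibre of $|-K|$. The branch locus of $F_1$ on $D$ is stable under the
involution of $\kappa_E$, and that of $F_2$ under the involution of $\kappa_{E^*}$. The product of the two
involutions is the translation by $(E-E^*)|_D$. It has infinite order, because all the fibres are integral.
So if $F_1=F_2$, then $F_1$ is unramified over $D$.

If $p\neq2$ this is impossible, since a curve of genus one would dominate the dual of the branch quartic.
Let $p=2$. It suffices to find a point at which the normalization of the image of $R_1$ is not immersed in
$|-K+E|$. Indeed $F_1$ then ramifies along every component of the corresponding member, and one of these is
not a fibre.

If the general member is nodal, then $\cC_1$ is \'etale over $X$ outside finitely many members. It ramifies
along some curve, by purity and the simple connectedness of $X$, and this gives such a point. If the surface
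is $w^2+y^2w=g$, write $g(x,0,z)$ as a square plus $xz\lambda^2$. The normalization is the cubic
parametrization $(z\lambda^2:g_y:x\lambda^2)$, which is not an immersion at $\lambda=0$.

{\bf Step 3.} Every class $-K+E$ is a leaf of $M$.

It suffices to pass from $E$ to a line $E_1$ with $E\cdot E_1=1$. Choose $A$ disjoint from both, and define
lines by
$$A+L=-K+E,\qquad A+L'=-K+E_1,\qquad A'+L'=-K+E^*.$$
Then $L\cdot L'=1$, and $A,A'$ are neighbours of both $L$ and $L'$. By Step 2, $M$ contains a map obtained by
gluing $A\cup L$ to $L'\cup A'$ at $L\cap L'$. Since $\dim M=3$, there is a curve in $M$ through this map
along which $A$ and $A'$ remain cut off.

If the image is constant along this curve, then the four lines are attached to one contracted component with
varying cross-ratio, and one of the limits cuts off $A+L'$. Otherwise we get a family of conics of class
$L+L'$, with sections $\sigma=\sigma_A$ and $\sigma_{A'}$, both of degree $N/4$ over their images. Hence
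$(\sigma_A-\sigma_{A'})\cdot F^*L=0$. So there are as many separating nodes with $\theta_b=L$ as with
$\theta_b=L'$. There is one of the latter kind, and one of the former kind cuts off $A+L'$.

{\bf Step 4.} Conclusion.

Choose $E$ as in Lemma \ref{nodal}. The unique splitting over $R_1\times R_2$ consists generically of two free
curves, so it lies in only one component. This finishes the proof, unless $p=2$ and the branch conic is a pair
of lines. In that case we show that the component does not depend on $R_1$; the same then holds for $R_2$.

Let $x$ lie over the vertex of the conic. The curve $C_x$ is singular only at $x$, which is not a node. So its
pull-back to $X$ is a cuspidal curve $Z$, or two tangent lines $Z+Z'$, or $Z+E$ with $Z$ a cuspidal fibre. There
is only one stable map $g$ with this image, and it lies in both components of $\cM(-K+E)$.

The map $\kappa_{E^*}$ is \'etale at a general point of $Z$, so at most one member of $|-K+E^*|$ is tangent to
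$Z$ there. If $Z$ is a fibre, this member is $Z+E^*$. Otherwise at least two nodal members of $R_2$ pass through
the point. In both cases we can glue a nodal member of $R_2$ to $g$, transversely to $Z$. A cusp on a curve of
arithmetic genus one has $r\leq2$, so the result is a smooth point by Lemma \ref{smooth}.2. By Step 2 it lies on
both splittings. \bo

\subsection{The Induction}

\begin{thm}\label{big}
If $\deg\beta\geq4$, then $\cM(\beta)$ is irreducible or empty.
\end{thm}
\pf We argue by induction, and we may assume that $\deg\beta\geq5$ and that $\cM(\beta)$ is not empty.

{\bf Step 1.} A line $L$ with $\gamma:=\beta-L\neq-5K$ is decisive, and so is every basic class.

If $L$ is a leaf, then $\gamma$ is nef and $\gamma^2>0$. Write $\gamma=P_1+\cdots+P_m$ as in Lemma \ref{sums}.
The irreducible space $\cM(\gamma)$ contains a tree of general members of the $|P_i|$. So a component with leaf
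$L$ is the one containing the trees of type $(L;P_1,\ldots,P_m)$. For a basic leaf $P$, Lemma \ref{slide}.1
provides at least seven lines as leaves, depending only on $\beta$ and $P$. One of them is decisive.

{\bf Step 2.} Let $L$ as above be a leaf of $M$, and let $r$ be a root with $L\cdot r=1$ and
$\beta\cdot r\leq0$. Then the line $L'=L+r$ is a leaf of $M$.

We have $\gamma\cdot r<0$ and $m\geq2$. Let $P$ be the $P_i$ with largest $P_i\cdot r$. Then $\delta=\gamma-P$
satisfies $\delta\cdot r<0$. The class $\delta'=\delta-r$ lies between $\delta$ and its reflection in $r$, so it
is nef. We have $\beta=L+\delta+P=L'+\delta'+P$, and
$$\delta\cdot L=\delta\cdot L'-\delta\cdot r>0,\qquad\delta'\cdot L'=\delta\cdot L'+1>0.$$
Also $(\gamma-r)^2\geq\gamma^2>0$, so $P$ meets both $\delta$ and $\delta'$.

There is thus a tree of type $(L;P_1,\ldots,P_m)$ with end $P$, so $P$ is a leaf of $M$. Since $P$ is decisive,
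it remains to find one component having both $P$ and $L'$ as leaves. If $\delta'$ is a multiple of a conic $Q$,
apply Lemma \ref{trees} to the type $(L';Q,\ldots,Q,P)$. Otherwise use a chain $L'-C-P$, with $C$ given by
Corollary \ref{exist}.

{\bf Step 3.} Choose a system of positive roots on which $\beta\cdot r\leq0$. Let $r_0$ be the highest root, and
let $r_1$ be the unique root of the next height. Every root other than $r_0$ can be raised to $r_1$ by adding
positive roots, so that all the partial sums are roots. If $\beta+5K$ is a line, then it is $-K+r_0$.

By Lemma \ref{line}, every component has a line other than $-K+r_0$ as a leaf. By Step 2 it has the decisive leaf
$-K+r_1$. \bo

\section{The Divisors $-2K+E$ and $-3K$}\label{last}

\subsection{Two Criteria}

Note that $-3K=E+(-K+E^*)$, and that the pairs in $|-K+E^*|$ consist of the neighbours of $E$.

\begin{lem}\label{crit3}
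If a line is a leaf of a component of $\cM(-3K)$, then so are at least 28 of its neighbours. If every line has at
most 16 neighbours that are not decisive for $-3K$, then $\cM(-3K)$ is irreducible.
\end{lem}
\pf When $E$ is glued to a pair $A\cup B$, one of $A,B$ is cut off. This proves the first statement, and under the
hypothesis every component has a decisive line as a leaf.

Call two decisive lines equivalent if they are leaves of the same component. Neighbours are equivalent, by the chain
$E-B-A$. Disjoint lines have 27 common neighbours, so they are equivalent. For any lines $E,E'$, at least 24
neighbours of $E$ have product 0 or 2 with $E'$. So all decisive lines are equivalent. \bo

\begin{lem}\label{crit2}
Suppose that a component $V$ of $\cM(-2K)$ contains a map with image $B+B^*$ for every line $B$ missing some fixed
point. Then $\cM(-2K+E)$ is irreducible.
\end{lem}
\pf The lines $B$ with $B\cdot E=1$ are decisive by Lemma \ref{trees}. Gluing both $B$ and $B^*$ to $E$ shows that
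they are leaves of the same component. A component containing a splitting over $\{E\}\times V$ therefore has as leaves
all such $B$ missing the point. By Lemma \ref{weak} and (\ref{four}), every component has one of these leaves. \bo

We fix some notation. Let $L,L'$ be lines with $L\cdot L'\geq2$, and suppose that $\cM(-K+L')$ is irreducible, with
normalization $R$. Let $\Delta$ be the inverse image of $L$ in the universal curve over $R$, and let $\bar\Delta$ be
its image in $R\times L$. The components of $\Delta$ give the splittings of $-K+L+L'$ with leaf $L$. Each of them
dominates both $R$ and $L$; we denote the two degrees by $m$ and $n$. The total degree over $R$ is $1+L\cdot L'$.

If the general member of $R$ is nodal, then by Lemma \ref{smooth} these splittings consist generically of smooth
points, and $\Delta\to L$ is \'etale along the immersions in $R$.

\subsection{Characteristic Different from Two}

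In this subsection $p\neq2$.

\begin{prop}\label{odd2}
The space $\cM(-2K+E)$ is irreducible.
\end{prop}
\pf Let $K_0$ be a singular fibre. Its image under $\kappa_E$ is a line $y=0$, tangent to the branch quartic at a
single point $x=y=0$, with contact $\mu=2$ or $3$. Let $\pi$ send a point of the quartic to the intersection of its
tangent with this line. Near the origin $\pi=x-y/y'$, and
$$\deg\pi=12-\min\{{\rm ord}\,y',\,{\rm ord}(xy'-y)\}.$$
This is 11 if $\mu=2$, and 9 if $\mu=p=3$. If $\mu=3\neq p$, then $\pi$ is unramified at the origin, over which the
normalization of $K_0$ ramifies. In no case does $\pi$ factor through the double cover $K_0$ of the line.

So there is only one splitting in which $K_0$ is cut off, and its general map is an immersion at the node. By Lemma
\ref{smooth}.2 it lies in a unique component $M(K_0)$.

Fix $L$ disjoint from $E$, and let $L'=-K+E-L$. By Lemma \ref{weak}, every component contains a component of $\Delta$.
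The latter passes over a point of $L\cap L'$, where some $K_0$ is cut off. So every component is of the form $M(K_0)$.
Over the point $K_0+L'$ of $R$, two of the three points of $\Delta$ lie on $L'$. Given two singular fibres $K_0,K_1$,
some component of $\Delta$ therefore meets $L'$ over both. Hence $M(K_0)=M(K_1)$. \bo

Write $X$ as $w^2=G:=z^3+a_2z^2+a_4z+a_6$, where $a_i$ is a binary form of degree $i$, written in an affine
coordinate $t$. Call $X$ {\it special} if $p=3$, $a_2=0$ and $a_4$ has a root of multiplicity at least three.

\begin{lem}\label{finite}
Suppose that $X$ is not special. Only finitely many integral rational curves in $|-2K|$ have $r\geq2$. There is a set
of at most two points such that every irreducible one-parameter family of integral rational curves in $|-3K|$ with
$r\geq3$ has a fixed triple point in this set.
\end{lem}
\pf A branch of multiplicity two contributes 1 to $r$. So in the first case the curve is $z=q(t)$, the sextic
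$G(q)$ is a cube, and there are two ordinary cusps.

In the second case, an integral curve whose equation does not involve $w$ is a double cover $w^2=l_1h_9$ of $\bP^1$,
with $l_1$ linear and prime to $h_9$. If it had three cusps, it would have genus one. So the curve is $w=\psi$, where
$\psi=l(t)z+c(t)$ has weight three. It is isomorphic to the curve $U:=G-\psi^2=0$, of arithmetic genus four. It has
either a unibranch triple point or three unibranch double points.

In the latter case the three points lie on distinct fibres, given by a cubic $y(t)$. After subtracting a quadratic
$z_0(t)$ from $z$, we may write $U=z^3+b_2z^2+2b_1yz+b_0y^2$. The quadratic $b_1^2-b_0b_2$ vanishes at the roots of
$y$, hence identically, and $b_0\neq0$ since the curve is integral. In the original coordinates this says that
\begin{equation}\label{torus}
U=(z-z_0)^3+\chi^2,
\end{equation}
with $\chi$ of the same form as $\psi$. The three points are ordinary cusps, and there is one more singular point,
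which is a node or an ordinary cusp.

{\bf Case 1: $p\neq3$.} A triple point contributes 2 to $r$, so it is accompanied by a cusp and has type $E_6$. Thus
all the singularities have type $A_1$, $A_2$ or $E_6$. Over the function field of a family of such divisors, each
singular point is cut out by partial derivatives with length at most two, so it is separable. It is resolved by one
blow-up. Hence the normalizations form a smooth family over a generically \'etale cover of the base (cf.\ \cite{IIL}),
and we obtain a non-zero section of the normal sheaf modulo torsion. This is impossible, as that sheaf has degree
$\deg\beta-2-r<0$.

From now on $p=3$. The form $dG$ is well defined on the quadric cone, and it does not vanish along any curve, because
$G=0$ is smooth and ample. This has two consequences.
\begin{itemize}
\item Let $a_2\neq0$ and put $J=a_4^2/a_2-a_6$. Along $G_z=0$ we have $G=z^3-J$, so $dJ\neq0$. Only finitely many
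quartics $h$ satisfy $d(h^2/a_2)=dJ$, since their zeros are zeros of $a_2$ or of $dJ$.
\item Let $a_2=0$. Then $a_4\neq0$, and a binary form dividing $G$ minus a cube is squarefree.
\end{itemize}

{\bf Case 2: $G(q)$ is a cube.} If $a_2\neq0$, then $h=2a_2q+a_4$ is one of the above quartics. If $a_2=0$, then $G$ is
$a_4(z-q)$ plus a cube. So $a_4$ is squarefree, and $q$ is unique.

{\bf Case 3: equation (\ref{torus}) holds.} Then $G=(z-z_0)^3+\psi_1\psi_2$, where
$\psi_j=l_jz+c_j=\psi\pm\sqrt{-1}\chi$. Up to rescaling, there are finitely many such pairs $(\psi_1,\psi_2)$. Indeed,
if $a_2\neq0$, then $l_1l_2=a_2$, $l_1c_2+l_2c_1=a_4$, and $h=l_1c_2-l_2c_1$ is one of the above quartics. If $a_2=0$,
say $l_1=0$, then $l_2c_1=a_4$ and $c_1$ is squarefree, and this determines $c_2$.

So a family has the form $2\psi=\lambda\psi_1+\lambda^{-1}\psi_2$, and $\partial_\lambda\psi$ is a non-zero multiple of
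$\chi$. At the fourth singular point $\chi\neq0$ and $d\chi=0$; also $\psi\neq0$, since $X$ is smooth. For general
$\lambda$ the coefficient of $z$ in $\chi$ is a non-zero linear form, so this point is a node. But
$\partial_\lambda U=-2\psi\,\partial_\lambda\psi$ must vanish at a node that persists. Hence there is no such family.

{\bf Case 4: a unibranch triple point $x$.} We have $w(x)\neq0$, so $z,t$ are local coordinates, and $w-\psi$ is the cube
of a linear form modulo $\fm_x^4$. Hence $w_z\equiv l(t)$ modulo $\fm_x^3$. In particular $w_{zz}\in\fm_x^2$, that is,
$$a_2z^3+a_2a_6-a_4^2\in\fm_x^2.$$
So $t(x)$ is a zero of $a_2$ or of $dJ$ if $a_2\neq0$, and a zero of $a_4$ if $a_2=0$. It is therefore constant in the
family, say $t(x)=0$.

Suppose that $x$ moves. Then $t^2\mid a_2$ and $t\mid a_4$. Write $a_i=\sum a_{ij}t^j$. The coefficient of $t^2$ in
$w_z=G_z/2w$ vanishes identically, which means that
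$$2(2a_{22}z+a_{42})(z^3+a_{60})=a_{41}(a_{41}z+a_{61}).$$
Thus $a_{22}=a_{42}=a_{41}=0$, and $X$ is special.

So $x$ is fixed, say $z(x)=0$, and the family is the pencil $w=\psi+\lambda t^3$. On the blow-up of $x$, which has Picard
number ten, it is a quasi-elliptic fibration. The fibres of such a fibration span a subgroup of corank one, and in
characteristic three a reducible fibre has at least three components (\cite{CD}, Chapter V). Hence four members consist
of three lines with a common tangent at $x$.

The square of each of these four tangents divides the quartic part of $w-\psi$, which is therefore zero. For a suitable
$\lambda$ we get $w\equiv\psi+cz^3$ and $G\equiv\psi^2+2cz^3\psi$ modulo $\fm_x^5$, with $c\neq0$. Since $G$ has no terms
$z^4$ or $z^3t$, we have $d\psi(x)=0$. Thus $l=l_1t$ and $a_2=l_1^2t^2$. If $l_1=0$, then $t^4\mid a_4$ and $X$ is special.
Otherwise $t(x)$ is the root of $a_2$, and $z(x)$ is the only zero of $G_t$ for this value of $t$. This leaves two
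possibilities for $x$. \bo

\begin{prop}\label{odd3}
The space $\cM(-3K)$ is irreducible.
\end{prop}
\pf We study $\Delta$ for $(L,L')=(E,E^*)$, and apply Lemma \ref{crit3}.

{\bf Step 1.} The general map in every splitting with leaf $E$ is a smooth point.

We may assume that the general member of $R$ is cuspidal. Then the Gauss map of the branch quartic is purely inseparable,
so $p=3$ and the dual curve is a smooth quartic. The incidence curve between the dual curve and $E$ has degree four over
both. Each of its components has degree at least three over $E$, since a smooth quartic has gonality three. So it is
integral, and separable over the dual curve, and Lemma \ref{smooth}.2 applies. This also shows that $E$ is decisive in this
case.

From now on the general member is nodal, so $R$ is the branch quartic and $\Delta$ has degree 12 over $E$.

{\bf Step 2.} If $X$ is special, then $\Delta$ is irreducible.

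The dual curve of $R$ meets the pencil of fibres in the discriminant $a_4^3=0$. So the singular fibres $K_i$ are cuspidal,
and their multiplicities $\mu_i$ are $(12)$ or $(9,3)$.

Let $E$ be $z=z_E(t)$, $w=w_E(t)$. The cubic $w_E$ is not a cube, as otherwise $G$ would be $a_4(z-z_E)$ plus a cube. Its
zeros are the points $y$ of $E\cap E^*$. They have multiplicities $k\leq2$, and lie on no $K_i$, since lines miss the cusps.

The points of $\Delta$ over $y$ lie over the members $K_i+E^*$, and there $\Delta$ has the local equation
$\xi^k=s^{\mu_i}\cdot{\rm unit}$, with $s$ a coordinate on $R$. In the case $(12)$, a point $y$ with $k=1$ shows that $\Delta$
is irreducible. In the case $(9,3)$ all these germs are irreducible. If $\Delta$ were reducible, it would have two components,
with $n=9$ and $n=3$, each containing the germs for one $K_i$ and all $y$. Both would have $m\geq3$, whereas the total is four.

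{\bf Step 3.} The curve $\Delta$ is connected.

Suppose that $\Delta=\Gamma\sqcup\Gamma'$. The images of $\Gamma$ and $\Gamma'$ in $R\times E$ have product $mn'+m'n\geq12$. They
can meet only at points $(x,x)$, where $x$ is a point of $E$ on the ramification curve and is a node of $C_x$. Choose local
coordinates $\xi,\eta$ on $X$ such that $\eta=0$ is the ramification curve. The curves $C_s$ are
$\eta^2=(\xi-s)^2\cdot{\rm unit}$, so the two branches of $\bar\Delta$ meet with multiplicity ${\rm ord}(\eta|_E)$. The total
is at most $E\cdot2(-K+E^*)=8$, a contradiction.

{\bf Step 4.} Suppose that $X$ is not special and that $E$ is not decisive.

By Steps 1 and 3, two components of $\Delta$ lying in different components of $\cM(-3K)$ meet at a reduced map $f$. The mapping
space is a complete intersection surface at $f$, so it cannot be locally disconnected by removing $f$ \cite{Ha}. Hence a curve
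$Z$ of singular points passes through $f$. By Step 1, its general map is either $K_0\cup C$ with $C\in|-2K|$, or has integral
image.

In the first case $f$ lies over $K_0+E^*$, and $K_0$ is cuspidal because $\Delta$ is singular at $f$. The curve $C$ specializes
to $E+E^*$, so it misses the cusp and is transverse to $K_0$. It has $r\leq1$ by Lemma \ref{finite}. Then $K_0\cup C$ is a smooth
point by Lemma \ref{smooth}.2, a contradiction.

In the second case $r\geq3$, by Lemma \ref{smooth}.2. So the image of $f$ has a triple point at one of the two points of Lemma
\ref{finite}, and $E$ passes through it. By (\ref{four}), every line has at most eight neighbours that are not decisive. \bo

\subsection{Characteristic Two}

In this subsection $p=2$, and $X$ is
$$w^2+(a_1z+a_3)w=G:=z^3+a_2z^2+a_4z+a_6.$$
The Bertini involution fixes the curve $a_1z+a_3=0$. We distinguish three cases according to the shape of this curve, as in
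\cite{DM}.

An integral member $z=q(t)$ of $|-2K|$ has constant slope $q'$. It is singular at one of its points exactly when this point is
fixed and
$$q'=\Phi:=\frac{(a_1'z+a_3')w+G_t}{a_1w+G_z}.$$
The numerator and the denominator have no common zero, since $X$ is smooth. Two fixed points on different fibres, with the same
finite value of $\Phi$, are the singular points of a unique member.

\begin{prop}\label{caseA}
If $a_1\neq0$ does not divide $a_3$, then $\cM(-2K)$, $\cM(-2K+E)$ and $\cM(-3K)$ are irreducible.
\end{prop}
\pf We may take $a_1=1$ and $a_3=t^3$. The fixed curve is parametrized by $t=v^2$, $z=t^3$, and a polynomial $w(v)$ of degree 9.
So $\Phi=(t^2w+G_t)/(w+G_z)$ has degree 13. Let a dot denote $d/dv$. We have $\dot w^2=t^2G_z+G_t$, and hence
$\dot\Phi=\dot w^3/(w+G_z)^2$. Since $\dot w$ is a square, all the exponents of the different of $\Phi$ are multiples of 6. Their
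sum is 24.

We claim that the monodromy group of $\Phi$ is doubly transitive. If not, by Burnside's theorem it consists of affine maps of
$\mathbb F_{13}$. Then each branch point is either totally ramified, or has $12/e$ ramification points above it, with cyclic local
Galois group of order $e$. If $3\mid e$, the exponent is $2$ modulo $3$. If $e=2$, the six points contribute at least 36. If $e=4$,
the second ramification group is not trivial, so the exponent exceeds 6, and the three points contribute at least 36. So there are
two totally ramified points, and the numerator and denominator of $\Phi$ span the same pencil as $(v-a)^{13}$ and $(v-b)^{13}$. This
is impossible, because their derivatives have the common factor $\dot w$.

Thus the integral members with two singular points form an irreducible family. A rational member with only one singular point is not
nodal, so $\Phi=t^2$ at that point, which leaves finitely many points. Move one of them to the origin, so that $a_3=t^3$,
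$t^2\mid a_6$, $a_{40}\neq0$, and the members singular there are $z=ct^2$. Such a member stays singular after one blow-up only if
$c^2(ca_{40}+a_{62})=(ca_{41}+a_{63})^2$. So there are finitely many such curves, and $\cM(-2K)$ is irreducible. Lemma \ref{crit2}
now applies.

For $-3K$ we finish as in \cite{Te}. A component $M$ has a line $E$ as a leaf. Moving the gluing point to $E\cap E^*$, we see that a
singular fibre $K_i$ is cut off in $M$. There are twelve singular fibres, all nodal, since $a_1\neq0$ on them. As $\cM(-2K)$ is
irreducible, $M$ contains the map of Lemma \ref{smooth}.3 for $K_i$ and any two other singular fibres. Repeating the argument, it
contains this smooth point for every triple. \bo

\begin{prop}\label{caseB}
If $a_1\neq0$ divides $a_3$, then $\cM(-2K+E)$ and $\cM(-3K)$ are irreducible.
\end{prop}
\pf We may take $a_1=t$ and $a_3=0$, with a smooth fibre at infinity. The discriminant is $t^4(a_4^2+t^2a_6)$, and $a_{40},a_{61}$ are
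not both zero. So, besides the cuspidal fibre $K_0$ at $t=0$, there are at least five nodal fibres $K_i$, at points $t_i$.

The fixed curve is $K_0\cup\{z=0\}$. On $K_0$ put $z=c+v^2$, where $c^2=a_{40}$. There $\Phi$ is the function of degree five
$$\Phi_0=v+{\rm const}+cv^{-1}+bv^{-2}+av^{-4},\qquad a\neq0.$$
On $z=0$ it is $\Phi_1=a_6'/(tw+a_4)$, which has degree eight and a simple pole over each $t_i$. The degrees are coprime, so the curve
$\Phi_0=\Phi_1$ is irreducible. It gives a component $V$ of $\cM(-2K)$ with nodal general member. This component satisfies the
hypothesis of Lemma \ref{crit2} for the point $t=z=0$, which settles $-2K+E$.

{\bf Step 1.} For each nodal $K_i$ there is only one splitting over $\{K_i\}\times V$.

The intersection with $K_i$ defines an Artin--Schreier cover of $V$. At a pole of $q(t_i)$ its class is $q(t_i)/t_i^2$, up to a regular
function. Consider the place $v=0$, $t=t_j$ of the curve $\Phi_0=\Phi_1$, with $j\neq i$. There $v$ is a uniformizer, and the polar part
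of the class is that of $\theta\Phi_0$, where $\theta=t_i^{-1}+t_j^{-1}$. So the cover ramifies unless
$a\theta+b^2\theta^2+c^4\theta^4=0$. This excludes at most three values of $j$, and the claim follows.

The general map of this splitting is an immersion, so it lies in a unique component $M_i$ of $\cM(-3K)$.

{\bf Step 2.} Call a line $E$ good if $E\cap E^*$ consists of three points and the branch conic of $E$ is smooth. Every component has a
good leaf.

Let $E$ lie on $z=z_E(t)$. The intersection $E\cap E^*$ is given by $tz_E=0$. If it is not reduced, then $E$ passes through the point
$t=z=0$, or through one of the at most two zeros of $\Phi_1$. The branch conic is $u^2+tu+a_2+z_E$, as one sees by moving $E$ to $z=w=0$
and putting $u=w/z$. It is singular when $(a_2'+z_E')^2=(a_2+z_E)(0)$. This prescribes the value of $\Phi_0+v$ at $E\cap K_0$, and
leaves at most four points.

So a line which is not good passes through one of at most seven fixed points. Its neighbours miss that point, since they are disjoint from
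$E^*$. By (\ref{four}), at most 24 of them are not good. Now apply the first part of Lemma \ref{crit3}.

{\bf Step 3.} Let $E$ be good, let $y,y'$ be the points of $E\cap E^*$ not on $K_0$, and consider $\Delta$ for $(E,E^*)$. The points
$y,y'$ lie on no $K_i$, since the only fixed points of $K_i$ are its node and the base point. The map $E\cup E^*$ glued at $y$ lies in $V$.
So the point of $\Delta$ over $(K_i+E^*,y)$ is a smooth point of the mapping space lying on $M_i$. The same holds for $y'$.

Let $M$ have the leaf $E$, and let $\Gamma$ be the union of the components of $\Delta$ in $M$. Its fibres over $y$ and $y'$, viewed as
divisors on $R$, agree at all the nodal $K_i$. They have the same degree, so they are equal. In particular $m\geq2$.

Suppose that $m=2$. Then the divisors cut on $E$ by $\Gamma$ move in a pencil. Two points of $E$ determine the member of $R$ through them,
so $R$ maps birationally to this pencil, and $n=1$. The same argument applies to the rest of $\Delta$. This is impossible, since $\Delta$ has
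degree at least five over $E$.

So $m\geq3$ for every component with leaf $E$, and there is only one such component. It contains $\Delta$, so it equals every $M_i$. \bo

\begin{prop}\label{caseC}
If $a_1=0$, then $\cM(-2K+E)$ and $\cM(-3K)$ are irreducible.
\end{prop}
\pf Choose coordinates in which a given line $L'$ is $z=0$, $w=a_3$. With $u=w/z$, the surface $X_{L'}$ is
$$z^2+(u^2+a_2)z=a_4+a_3u.$$
The branch conic is either smooth or a double line. We show that, when it is smooth, $\Delta$ is irreducible for every $L$ with
$L\cdot L'\geq2$. The proposition then follows from Lemmas \ref{nodal}, \ref{weak} and \ref{crit3}.

For any choice of the coordinate $t$ we can arrange that $a_2=t$. The curve $R$ has a parameter $v$, with $u=v^2$ and $t=v^4$. The
corresponding member is
$$\epsilon\,(u+v^2)+t+v^4=0,\qquad\text{where}\quad\epsilon=\frac{a_3}{z+a_4'+v^2a_3'}\Big|_R.$$
It is nodal unless $a_3(v^4)=0$. Let $t_i=v_i^4$ be the roots of $a_3$, with multiplicities $k_i$; we take them to be finite. The denominator
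of $\epsilon$ does not vanish at $v_i$, by smoothness, and $\dot z^2=a_3(v^4)$. So $\epsilon$ has order $4k_i$ at $v_i$, and $\dot\epsilon$ has
order $6k_i$. If $u=g/h$ on $L$ in lowest terms, then $\bar\Delta$ has the equation
\begin{equation}\label{inc}
\epsilon\,\bigl(g(t)+v^2h(t)\bigr)+(t+v^4)\,h(t)=0.
\end{equation}

{\bf Case 1: $L\cdot L'=2$.} Here $h=z|_L$ is a quadratic prime to $a_3$, because $L$ is disjoint from $z=w=0$. Also $g+v^2h\neq0$ at
$(v_i,t_i)$, because $L$ misses the cusps of the fibres. If $\Delta$ is reducible, then it has a component $t=t(v)$, of degree $n$, which ramifies
only at the $v_i$. The value $t(v_i)$ is either $t_i$ or a root of $h$.

If $h$ has two roots, then (\ref{inc}) shows that $\dot t$ has order $6k_i$ at each $v_i$. So $2n-2=18$. But the fibre over a root of $h$ shows that
$4\mid n$, a contradiction.

If $h$ is a square, let $k$ be the sum of those $k_i$ for which $t(v_i)$ is its root. At these points the ramification index is $2k_i$, so $n=2k$.
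The order of $\dot t$ there is at least $2k_i$, as the index is even. It is at most $2k_i$, as the $t$-derivative of (\ref{inc}) has order at least
$4k_i$. At the other $v_i$ the order is $6k_i$. The Hurwitz formula reads $4k-2=2k+6(3-k)$, which has no integer solution.

{\bf Case 2: $L\cdot L'=3$.} Here $g=a_4$ and $h=a_3$.

If $a_3=t^3$, the solutions of (\ref{inc}) near $v=0$ satisfy ${\rm ord}\,(t+cv^3)^4=13$ for a constant $c\neq0$. So $\Delta$ is totally ramified
over $R$, and is irreducible.

If $k_1=2$ and $k_2=1$, the Newton polygon at $(v_1,t_1)$ gives one branch, of degree 3 over $R$ and 8 over $L$. The remaining branch over $v_1$, at
$(v_1,t_2)$, also has degree 8 over $L$. Since the total degree is 12, the two branches lie on the same component.

Finally let the three roots be distinct. At the six points $(v_i,t_j)$ with $i\neq j$, the curve is \'etale over $R$, and over $L$ it has index 4 and
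different exponent 6. A branch at $(v_i,t_i)$ of degree $e$ over $R$ has index $2e$ over $L$, and exponent at least $2e$. Consider a component containing
$a$ of the six points. It has $3n=2a+6m$, and its different over $L$ has degree at least $4a+6m$. Its genus is at most $(m-1)(n-1)$, so
$$4a+6m\leq2m(n-1).$$
This excludes $m=1$, and for $m=2$ it forces $a=0$. The six points must lie on some component, so $\Delta$ is irreducible. \bo

\section{Conclusion}\label{end}

We now allow $X$ to have any degree.

\begin{thm}\label{main}
Let $X$ be a del Pezzo surface of degree $d$ over an algebraically closed field of characteristic $p\geq0$, and let $\beta\in{\rm Pic}(X)$. The space
$\Mbir$ is empty or irreducible of dimension $-K_X\cdot\beta-1$, except possibly in the following cases.
\begin{enumerate}
\item $d=1$, and $\beta$ is $-K_X$ or $-2K_X$.
\item $p=2$, and $\beta$ is the pull-back, under a birational morphism, of the anticanonical class of a del Pezzo surface of degree two whose branch conic
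is a pair of distinct lines. In this case there are exactly two components.
\end{enumerate}
In particular, $\Mbir$ is irreducible or empty whenever $-K_X\cdot\beta\geq3$.
\end{thm}
\pf The blow-up of $X$ at $d-1$ general points is a del Pezzo surface of degree one; at the last step it is enough to avoid the lines and the ramification
curve \cite{STV}. The general curve in each component misses these points, so we may assume that $d=1$. An integral curve whose class is not nef is a line.

The nef classes of degree at most two are $-K$, $-2K$, the conics, and the classes treated in Lemma \ref{two}. Degree three is covered by Propositions
\ref{easy}, \ref{odd2}, \ref{odd3} and \ref{caseA}--\ref{caseC}. Higher degrees are covered by Theorem \ref{big}. The dimension is given by Lemma
\ref{dim}. \bo

\noindent
{\it Remark.} All the exceptions occur. For $-K_X$ the components are the singular fibres. For $p=2$, the surface $w^2+xyw=z^3(x+y)+x^4+y^4$ is smooth and
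falls under case 2.

For $p\neq2,3$, consider $w^2=z^3+t^6+1$. The curves $z=a+bt^2$, where the line $z=a+bs$ is tangent to the cubic $z^3+s^3+1=0$, form a component for
$-2K_X$ lying in a plane of $|-2K_X|$. This plane does not contain the two lines $z=2^{1/3}t$, $w=\pm(t^3+1)$. By Lemma \ref{reduced} there is a second
component. We do not classify the surfaces on which the space for $-2K_X$ is reducible.

\begin{cor}
On every del Pezzo surface over an algebraically closed field, the Severi variety of integral rational curves in a class of anticanonical degree at least
three is irreducible or empty. \bo
\end{cor}

\begin{thebibliography}{BLRT}

\bibitem[AO]{AO} D. Abramovich, F. Oort, {\it Stable maps and Hurwitz schemes in mixed characteristics}, Contemp. Math. 276 (2001), 89--100.

\bibitem[BLRT]{BLRT} R. Beheshti, B. Lehmann, E. Riedl, S. Tanimoto, {\it Rational curves on del Pezzo surfaces in positive characteristic},
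Trans. Amer. Math. Soc. Ser. B 10 (2023); arXiv:2110.00596.

\bibitem[CH]{CH} L. Caporaso, J. Harris, {\it Enumerating rational curves: the rational fibration method}, Compositio Math. 113 (1998), 209--236.

\bibitem[CD]{CD} F. Cossec, I. Dolgachev, {\it Enriques Surfaces I}, Birkh\"auser, 1989.

\bibitem[DM]{DM} I. Dolgachev, G. Martin, {\it Automorphisms of del Pezzo surfaces in characteristic 2}, arXiv:2209.09082.

\bibitem[Ha]{Ha} R. Hartshorne, {\it Complete intersections and connectedness}, Amer. J. Math. 84 (1962), 497--508.

\bibitem[IIL]{IIL} K. Ito, T. Ito, C. Liedtke, {\it Deformations of rational curves in positive characteristic}, J. Reine Angew. Math. 769 (2020), 55--86.

\bibitem[Ma]{Ma} Yu. I. Manin, {\it Cubic Forms}, second edition, North-Holland, 1986.

\bibitem[STV]{STV} C. Salgado, D. Testa, A. V\'arilly-Alvarado, {\it On the unirationality of del Pezzo surfaces of degree two},
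J. London Math. Soc. 90 (2014); arXiv:1304.6798.

\bibitem[Te]{Te} D. Testa, {\it The irreducibility of the spaces of rational curves on del Pezzo surfaces}, arXiv:math/0609355; the case $d\geq2$ appeared in
J. Algebraic Geom. 18 (2009), 37--61.

\end{thebibliography}

\end{document}
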